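\documentclass[a4paper]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb,amsfonts,amscd}
\usepackage[utf8]{inputenc}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\univ}{un}

\newtheorem{Lem}{Lemma}
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}

\title[Invertible analytic functions via a generic line]{Invertible analytic functions on Drinfeld symmetric spaces via a generic line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Gehrmann identified the group of invertible analytic functions on Drinfeld's upper half space with a dual of the universal extension of a generalized Steinberg representation.
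His proof rests on Gekeler's description of this group modulo constants.
We give a short proof of both theorems, in every characteristic, by restricting functions to a single generic line.
It uses neither the Bruhat--Tits building nor cohomology.
\end{abstract}
\maketitle

\tableofcontents

\subsection*{Introduction}
Let $V$ be a vector space of dimension $n\geq 2$ over a non-Archimedean local field $F$, and let $X$ be the compact space of hyperplanes in $V$.
Removing these hyperplanes from $\PP(V)$ leaves Drinfeld's upper half space $\Omega$.
Write $\C_F$ for a completed algebraic closure of $F$ and, given a closed intermediate field $E$ of $\C_F/F$, write $\A_E$ for the ring of rigid analytic functions on $\Omega$ over $E$.

Up to a constant, an invertible function on $\Omega$ is the same as a $\Z$-valued distribution on $X$ of total mass zero:
\begin{align}\label{units}
\A_E^{\times}/E^{\times}\cong\Dist_0(X,\Z).
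\end{align}
For $n=2$ this is due to van der Put (see \cite{vdP} and \cite{FvdP}, Theorem 2.7.11).
We know of three proofs in higher dimension.
Gekeler (see \cite{Gekeler}) starts from his earlier theorem that $\log|f|$ descends to a piecewise affine function on the Bruhat--Tits building (cf.~\cite{Gekeler2}) and then determines the harmonic cochains on the building.
For $p$-adic $F$, Junger obtains \eqref{units} from acyclicity theorems for complements of tubular neighbourhoods of hyperplanes (see \cite{Junger}, Theorem B), and a second time from the \'etale and de Rham cohomology of $\Omega$ (see \cite{Junger2}).

Using \eqref{units}, Gehrmann determined the $\PGL_V(F)$-module $\A_E^{\times}$ itself.
By dualizing a universal extension of a generalized Steinberg representation he obtains an exact sequence
$$0\too E^{\times}\too \EE_{\univ,E}^{\vee}\too \Dist_0(X,\Z)\too 0.$$
His main theorem (see \cite{Ge}, Section 2.5) says that exactly one equivariant isomorphism $\EE_{\univ,E}^{\vee}\cong\A_E^{\times}$ is the identity on $E^{\times}$ and induces \eqref{units}.
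The purpose of this note is to give an elementary proof of that theorem, including \eqref{units}.

The new step is a direct reduction of \eqref{units} to one variable.
Over a suitable extension of $\C_F$ there is a point $\eta$ of $\Omega$ at which no non-constant function in $\A_{\C_F}$ takes a value in $\C_F$: the Gauss point of a small polydisc will do.
Join $\eta$ to a point $x_0\in\Omega(\C_F)$ by a line.
Distinct rational hyperplanes meet this line in distinct points, so its intersection with $\Omega$ is a projective line minus a copy of $X$.
By the one-variable theory, an invertible function $f$ agrees on the line, up to a constant, with a unique infinite product $f_\mu$ of linear forms, where $\mu\in\Dist_0(X,\Z)$.
Then $f/f_\mu$ has the same value at $\eta$ and at $x_0$, and so it is constant.

In Section \ref{sec:line} we prove the one-variable statement, which is van der Put's, by approximation with rational functions.
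Section \ref{sec:drinfeld} carries out the reduction.
In Section \ref{sec:universal} we describe the universal extension by homogeneous functions, after which the isomorphism is given by a one-line formula.
The map is Gehrmann's, written without zero cycles.
We also prove its uniqueness, for which no argument is spelled out in \cite{Ge}.
Only textbook rigid geometry and the standard affinoid covering of $\Omega$ are assumed.

Cutting with a generic linear subspace is a classical way of studying complements of complex hypersurfaces (cf.~\cite{Zariski}).
In the rigid setting, Gehrmann and Sprehe recently computed the invertible functions on products of upper half planes from the one-variable theory, by treating one factor at a time (see \cite{GS}, Section 1.1).

\subsection*{Notation}
The field $F$ may have any characteristic, and $\varpi$ is a uniformizer of $F$.
A \emph{complete field} is a complete non-Archimedean valued field extension of $F$.
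The letter $E$ always denotes a closed intermediate field of $\C_F/F$.
We put $G=\PGL_V(F)$ and regard $X$ as the space of lines in the dual space $V^{\ast}$, on which $\GL_V(F)$ acts by $(g.\ell)(w)=\ell(g^{-1}w)$.
Groups act on functions by $(g.f)(x)=f(g^{-1}.x)$.
We fix a basis of $V$ and write $\|\cdot\|$ for the resulting maximum norms on $V^{\ast}$ and on the scalar extensions of $V$.
All integrals are multiplicative.

\section{Invertible analytic functions in one variable}\label{sec:line}
We recall multiplicative integrals and use them to describe the invertible functions on the complement of a compact subset of the projective line.

\subsection{Integration}
Let $S$ be a profinite space.
We denote by
$$\Dist_0(S,\Z)=\Hom_\Z(C(S,\Z)/\Z,\Z)$$
the group of finitely additive $\Z$-valued functions $\mu$ on the compact open subsets of $S$ with $\mu(S)=0$.
For a complete field $K$ and a continuous function $\phi\colon S\to K^{\times}$ put
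$$\int_S\phi\,d\mu=\lim\prod_{U}\phi(s_U)^{\mu(U)}\in K^{\times}.$$
The limit is taken over finer and finer partitions of $S$ into compact open sets $U$, with sample points $s_U\in U$.
It exists because $\phi$ is locally constant modulo each of the open subgroups $\{c\in K^{\times}\mid |c-1|\leq\epsilon\}$, $0<\epsilon<1$.
For the same reason, $\int\phi\,d\mu_k$ converges to $\int\phi\,d\mu$ if for every compact open $U$ we have $\mu_k(U)=\mu(U)$ for all large $k$.
The integral is a homomorphism in each of $\phi$ and $\mu$, and it equals $1$ if $\phi$ is constant.

\subsection{Van der Put's theorem}\label{sec:vdP}
Let $K$ be an algebraically closed complete field and $S\subseteq K$ a non-empty compact subset.
The space $Y=\PP^1_K\setminus S$ is admissibly covered by the connected affinoids
$$Y_k=\{\infty\}\cup\{t\in K\mid |t-s|\geq|\varpi|^k\ \text{for all}\ s\in S\},\qquad k\geq 1,$$
each of which is the complement of finitely many open discs.
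We use two basic facts about such affinoids (see \cite{FvdP}, Section 2.2):
\begin{itemize}
\item[(a)] an analytic function on $Y_k$ is bounded, and it is a uniform limit of rational functions without poles in $Y_k$;
\item[(b)] a non-zero analytic function on $Y_k$ has only finitely many zeros.
\end{itemize}
For $\mu\in\Dist_0(S,\Z)$ and $t\in K\setminus S$ we put
$$u_\mu(t)=\int_S(t-s)\,d\mu(s).$$

\begin{Pro}[van der Put]\label{onevariable}
Let $u$ be an invertible analytic function on $Y$ with $u(\infty)=1$.
There is exactly one $\mu\in\Dist_0(S,\Z)$ such that $u=u_\mu$ on $K\setminus S$.
\end{Pro}
\begin{proof}
Consider a ball $D=\{s\in S\mid |s-a|\leq r\}$ with $a\in S$ and $r>0$.
Since $S\setminus D$ is compact and $|K^{\times}|$ is dense in $\mathbb{R}_{>0}$, there are $t_1,t_2\in K$ with $r<|t_1-a|<|t_2-a|$ and $|t_2-a|<|s-a|$ for all $s\in S\setminus D$.
The function $s\mapsto|t_2-s|/|t_1-s|$ equals a constant $\rho>1$ on $D$ and equals $1$ on $S\setminus D$.
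Hence
\begin{align}\label{slope}
|u_\mu(t_2)/u_\mu(t_1)|=\rho^{\mu(D)}\qquad\text{for all}\ \mu\in\Dist_0(S,\Z).
\end{align}
Every compact open subset of $S$ is a finite disjoint union of balls, so uniqueness follows.

For existence, let $k\geq 1$.
By (a), applied to $u$ and $1/u$, there is a rational function $R$ with $|R/u-1|\leq|\varpi|^k$ on $Y_k$.
Dividing by $R(\infty)$ preserves this inequality, so we may assume that
$$R(t)=\prod_i(t-a_i)^{m_i}\qquad\text{with}\quad \sum_i m_i=0\quad\text{and}\quad a_i\notin Y_k.$$
Choose $s_i\in S$ with $|a_i-s_i|<|\varpi|^k$ and let $\mu_k=\sum_i m_i\delta_{s_i}$ be the corresponding sum of Dirac distributions.
If $t\in K$ has distance $d>|\varpi|^k$ from $S$, each quotient $(t-a_i)/(t-s_i)$ is within $|\varpi|^k/d<1$ of $1$.
Therefore
$$|u_{\mu_k}(t)/u(t)-1|\leq|\varpi|^k\max(1,1/d),$$
and $u_{\mu_k}$ converges to $u$ pointwise on $K\setminus S$.

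In particular, for each $t$ the sequence $|u_{\mu_k}(t)|$ is eventually constant.
By \eqref{slope}, so is $\mu_k(D)$ for each ball $D$.
The eventual values define a distribution $\mu\in\Dist_0(S,\Z)$, and $u_\mu=\lim_k u_{\mu_k}=u$.
\end{proof}

\section{Invertible analytic functions on Drinfeld's upper half space}\label{sec:drinfeld}
We attach an invertible function on $\Omega$ to each distribution on $X$, and then show by restriction to one line that up to constants there are no others.

\subsection{Products of linear forms}\label{sec:products}
Let $U_i\subseteq X$ be the set of points $y=(y_1:\cdots:y_n)$ for which $i$ is the least index with $|y_i|$ maximal.
The sets $U_1,\ldots,U_n$ form a compact open partition of $X$.
For $y\in U_i$ let $\ell_y\in V^{\ast}$ be the representative whose $i$-th coordinate is $1$.
Then $\ell_y$ depends continuously on $y$ and $\|\ell_y\|=1$.

The rigid structure of $\Omega$ is given by the admissible covering by the smooth affinoids
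$$\Omega_m=\{[w]\in\PP(V)\mid |\ell_y(w)|\geq|\varpi|^m\|w\|\ \text{for all}\ y\in X\},\qquad m\geq1$$
(see \cite{SS}, Section 1).
By extension of scalars, a function in $\A_E$ defines an analytic function on $\Omega_K$ for every complete field $K\supseteq E$.
It is determined by its values on $\Omega(\C_F)$.

Let $\mu\in\Dist_0(X,\Z)$.
The Riemann products $\prod_U\ell_{y_U}^{\mu(U)}$ are homogeneous of degree zero and thus belong to $\A_F^{\times}$.
On $\Omega_m$ we have
$$|\ell_{y'}/\ell_y-1|\leq|\varpi|^{-m}\|\ell_{y'}-\ell_y\|,$$
so refining a sufficiently fine partition changes the product by a factor that is uniformly close to $1$.
Hence the products converge uniformly on every $\Omega_m$.
Their limit $f_\mu\in\A_F$ satisfies
\begin{align}\label{fmu}
f_\mu([w])=\int_X\ell_y(w)\,d\mu(y)
\end{align}
for every complete field $K$ and every $[w]\in\Omega(K)$.
As $f_{\mu+\nu}=f_\mu f_\nu$ and $f_0=1$, the function $f_\mu$ is invertible.

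\subsection{Lines}\label{sec:lines}
Let $K\supseteq\C_F$ be an algebraically closed complete field, and let $x_0=[w_0]$ and $x=[w]$ be distinct points of $\Omega(K)$.
We parametrize the line through them by
$$j(t)=[tw_0-w],\qquad j(\infty)=x_0,\quad j(0)=x.$$
The map
$$\tau\colon X\too K^{\times},\quad y\longmapsto \ell_y(w)/\ell_y(w_0)$$
is continuous, and we have
\begin{align}\label{linear}
\ell_y(tw_0-w)=\ell_y(w_0)\cdot(t-\tau(y)).
\end{align}
Let $Y$ and $Y_k$ be the spaces attached to the compact set $S=\tau(X)$ in Section \ref{sec:vdP}.
For $y\in X$ and $t\in Y_k\setminus\{\infty\}$, both $|\ell_y(w_0)|$ and $|t-\tau(y)|/\max(1,|t|)$ are bounded away from zero.
By \eqref{linear}, $j$ therefore maps each $Y_k$ into some $\Omega_{m,K}$.
Thus $f\circ j$ is analytic on $Y$ for every $f\in\A_{\C_F}$.
Integrating \eqref{linear} gives
\begin{align}\label{restriction}
f_\mu(j(t))=f_\mu(x_0)\cdot u_{\tau_{\ast}\mu}(t)\qquad\text{for}\ t\in K\setminus S.
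\end{align}

\subsection{A generic point}
The next lemma is a form of the identity theorem on $\Omega$.

\begin{Lem}\label{generic}
There are an algebraically closed complete field $K\supseteq\C_F$ and a point $\eta\in\Omega(K)$ such that every $f\in\A_{\C_F}$ with $f(\eta)\in\C_F$ is constant.
\end{Lem}
\begin{proof}
Choose $x_0\in\Omega(\C_F)$ and a closed polydisc $B\subseteq\Omega_{\C_F}$ of dimension $n-1$ around $x_0$.
The Gauss norm on the Tate algebra $\mathcal{O}(B)=\C_F\langle T_1,\ldots,T_{n-1}\rangle$ is multiplicative.
It thus extends to the field of fractions, and $\mathcal{O}(B)$ embeds isometrically into an algebraically closed complete field $K$.
This embedding is evaluation at the point $\eta\in B(K)$ whose coordinates are the images of the $T_i$.

Suppose that $f(\eta)=c\in\C_F$.
Then $f-c$ vanishes on $B$.
Let $x\neq x_0$ be a point of $\Omega(\C_F)$ and let $j$ parametrize the line through $x_0$ and $x$ over $\C_F$.
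Since $j(t)\in B$ for $|t|$ large, the function $(f-c)\circ j$ has infinitely many zeros in each $Y_k$.
By (b) it vanishes identically, and so $f(x)=f(j(0))=c$.
\end{proof}

\subsection{Gekeler's theorem}
We can now prove \eqref{units}.

\begin{Thm}\label{factorization}
Every $f\in\A_E^{\times}$ can be written in exactly one way as $f=c\cdot f_\mu$ with $c\in E^{\times}$ and $\mu\in\Dist_0(X,\Z)$.
\end{Thm}
\begin{proof}
Take $K$ and $\eta$ as in Lemma \ref{generic}, and apply Section \ref{sec:lines} to a point $x_0\in\Omega(\C_F)$ and to $x=\eta$.
By the lemma,
\begin{align}\label{twopoints}
\text{a function in $\A_{\C_F}$ with the same value at $\eta$ and $x_0$ is constant.}
\end{align}
If $\tau(y)=\tau(y')$, then \eqref{twopoints} applies to $\ell_y/\ell_{y'}$ and shows that $y=y'$.
Hence $\tau\colon X\to S$ is a homeomorphism.
Proposition \ref{onevariable}, applied to $(f\circ j)/f(x_0)$, and \eqref{restriction} now show that there is exactly one $\mu\in\Dist_0(X,\Z)$ for which $(f/f_\mu)\circ j$ is constant on $Y$.
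By \eqref{twopoints}, this condition holds if and only if $f/f_\mu$ is a constant $c\in\C_F^{\times}$.

It remains to see that $c\in E$.
For $d\geq n$ the unramified extension $F_d/F$ of degree $d$ contains $n$ linearly independent elements, so $\Omega(F_d)$ is not empty.
Evaluating $f/f_\mu\in\A_E$ at one of its points gives $c\in EF_d$.
As $F_d/F$ is Galois, $[E(c):E]$ divides $d$.
Now take $d=n$ and $d=n+1$.
\end{proof}

\section{The universal extension}\label{sec:universal}
We recall the objects of \cite{Ge} in terms of homogeneous functions and deduce the main theorem from Theorem \ref{factorization}.

\subsection{Homogeneous functions}
For an abelian topological group $N$ consider the generalized Steinberg representation $v(N)=C(X,N)/N$.
Thus $\Hom_\Z(v(\Z),\Z)=\Dist_0(X,\Z)$.
Fix $\ell_0\in V^{\ast}\setminus\{0\}$.
The stabilizer $P(F)\subseteq\GL_V(F)$ of the line $F\ell_0$ acts on this line by a character $\chi$.

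The extension $\EE(\iota_E)$ attached in \cite{Ge} to the inclusion $\iota_E\colon F^{\times}\to E^{\times}$ consists of the pairs $(\Phi,r)\in C(\GL_V(F),E^{\times})\times\Z$ with
$$\Phi(gp)=\Phi(g)\chi(p)^r\qquad\text{for}\ g\in\GL_V(F),\ p\in P(F),$$
modulo the pairs $(\Phi,0)$ with $\Phi$ constant.
The map $g\mapsto g.\ell_0$ identifies $\GL_V(F)/\ker\chi$ with $V^{\ast}\setminus\{0\}$ as a topological space.
Writing $\Phi(g)=\phi(g.\ell_0)$, we may therefore view $\EE(\iota_E)$ as the $G$-module of continuous functions
$$\phi\colon V^{\ast}\setminus\{0\}\too E^{\times}\qquad\text{with}\quad\phi(a\ell)=a^{r}\phi(\ell)\ \text{for all}\ a\in F^{\times}$$
for some $r=\deg\phi\in\Z$, modulo constants.
The functions of degree zero make up $v(E^{\times})$.
The rule $\sigma(a\ell_y)=a$ defines a function $\sigma$ of degree one, and $\EE(\iota_E)=v(E^{\times})\times\sigma^{\Z}$ as an abelian group.

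\subsection{The dual extension}
By definition, $\EE_{\univ,E}^{\vee}$ is the $G$-module of pairs $(h,\mu)$, where $h\in\Hom_\Z(\EE(\iota_E),E^{\times})$ and $\mu\in\Dist_0(X,\Z)$ satisfy
\begin{align}\label{pullback}
h(\phi)=\int_X\phi\,d\mu\qquad\text{whenever}\ \deg\phi=0.
\end{align}
It contains $E^{\times}$ via $c\mapsto(c^{\deg},0)$ and projects to $\Dist_0(X,\Z)$.
By the decomposition above, the map
\begin{align}\label{splitting}
\EE_{\univ,E}^{\vee}\too E^{\times}\times\Dist_0(X,\Z),\quad (h,\mu)\longmapsto(h(\sigma),\mu)
\end{align}
is an isomorphism of abelian groups.

The map $\Xi_E^0\colon\Dist_0(X,\Z)\to\A_E^{\times}/E^{\times}$ of \cite{Ge}, Section 2.4, sends $\mu$ to the function $[w]\mapsto\int_X\ell_y(w)/\ell_y(w_0)\,d\mu(y)$ taken modulo constants, where $[w_0]$ is any base point.
By \eqref{fmu}, this is the class of $f_\mu$.

\subsection{Coinvariants}
Uniqueness in the main theorem will follow from a telescoping sum.

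\begin{Lem}\label{coinvariants}
The group $\Dist_0(X,\Z)$ is generated by the elements $\nu-g.\nu$ with $\nu\in\Dist_0(X,\Z)$ and $g\in G$.
\end{Lem}
\begin{proof}
Put $b=(1:\cdots:1)\in X$.
With the partition of Section \ref{sec:products}, every $\mu\in\Dist_0(X,\Z)$ decomposes as
$$\mu=\sum_{i=1}^n\bigl(\mu|_{U_i}-\mu(U_i)\delta_b\bigr).$$
Each summand has total mass zero.
We may thus assume that $\mu$ is supported on a compact subset $Z$ of an affine chart $\{y_i\neq0\}\cong F^{n-1}$.
Let $g\in G$ act on this chart as multiplication by $\varpi$.
The sets $g^k.Z$ shrink to the origin.
So for large $k$ a given compact open set $U\subseteq X$ either contains $g^k.Z$ or is disjoint from it, and in both cases $(g^k.\mu)(U)=0$.
Hence $\nu=\sum_{k\geq0}g^k.\mu$ is a well-defined element of $\Dist_0(X,\Z)$, and $\mu=\nu-g.\nu$.
\end{proof}

\subsection{The main theorem}
\begin{Thm}[Gehrmann]\label{mainthm}
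Let $E$ be a closed intermediate field of $\C_F/F$.
Exactly one $G$-equivariant isomorphism $\Xi_E\colon\EE_{\univ,E}^{\vee}\to\A_E^{\times}$ makes the diagram
$$
\begin{CD}
0 @>>> E^{\times} @>>> \EE_{\univ,E}^{\vee} @>>> \Hom_\Z(v(\Z),\Z) @>>> 0\\
@. @| @VV{\Xi_E}V @VV{\Xi_E^0}V @.\\
0 @>>> E^{\times} @>>> \A_E^{\times} @>>> \A_E^{\times}/E^{\times} @>>> 0
\end{CD}
$$
commute.
\end{Thm}
\begin{proof}
We define
$$\Xi_E(h,\mu)=h(\sigma)\cdot f_\mu.$$
The diagram then commutes, and $\Xi_E$ is an isomorphism of groups by \eqref{splitting} and Theorem \ref{factorization}.

For $[w]\in\Omega(\C_F)$ let $e_w$ be the $\C_F^{\times}$-valued function $\ell\mapsto\ell(w)$ on $V^{\ast}\setminus\{0\}$.
It is homogeneous of degree one, and \eqref{fmu} reads
$$\Xi_E(h,\mu)([w])=h(\sigma)\int_X\frac{e_w}{\sigma}\,d\mu.$$
By \eqref{pullback}, the right-hand side does not change if $\sigma$ is replaced by another continuous $E^{\times}$-valued function of degree one.
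For $g\in\GL_V(F)$ we may therefore compute with $g.\sigma$.
Since $e_{gw}=g.e_w$, we get
$$\Xi_E(g.h,g.\mu)([gw])=(g.h)(g.\sigma)\int_X\frac{g.e_w}{g.\sigma}\,d(g.\mu)=\Xi_E(h,\mu)([w]).$$
Thus $\Xi_E$ is equivariant.

The quotient of two equivariant homomorphisms that fit into the diagram is trivial on $E^{\times}$ and takes values in $E^{\times}$.
It is therefore induced by a $G$-invariant homomorphism $\Dist_0(X,\Z)\to E^{\times}$, which is trivial by Lemma \ref{coinvariants}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{FvdP}
J.~Fresnel and M.~van der Put, \emph{Rigid analytic geometry and its applications}, Progress in Mathematics 218, Birkh\"auser, Boston, 2004.

\bibitem{Ge}
L.~Gehrmann, \emph{Invertible analytic functions on Drinfeld symmetric spaces and universal extensions of Steinberg representations}, arXiv:2012.07402.

\bibitem{GS}
L.~Gehrmann and S.~Sprehe, \emph{On the abundance of rigid meromorphic cocycles for quadratic forms in four variables}, arXiv:2609.24309.

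\bibitem{Gekeler2}
E.-U.~Gekeler, \emph{On Drinfeld modular forms of higher rank II}, arXiv:1708.04197.

\bibitem{Gekeler}
E.-U.~Gekeler, \emph{Invertible functions on nonarchimedean symmetric spaces}, Algebra Number Theory \textbf{14} (2020), no.~9, 2481--2504.

\bibitem{Junger}
D.~Junger, \emph{Cohomologie analytique des arrangements d'hyperplans}, Algebra Number Theory \textbf{17} (2023), no.~1; arXiv:2012.12729.

\bibitem{Junger2}
D.~Junger, \emph{Un autre calcul des fonctions inversibles sur l'espace sym\'etrique de Drinfeld}, arXiv:2111.10274.

\bibitem{vdP}
M.~van der Put, \emph{Discrete groups, Mumford curves and theta functions}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{1} (1992), 399--438.

\bibitem{SS}
P.~Schneider and U.~Stuhler, \emph{The cohomology of $p$-adic symmetric spaces}, Invent. Math. \textbf{105} (1991), 47--122.

\bibitem{Zariski}
O.~Zariski, \emph{A theorem on the Poincar\'e group of an algebraic hypersurface}, Ann. of Math. (2) \textbf{38} (1937), 131--141.

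\end{thebibliography}

\end{document}
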